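# A functional limit theorem for the entire profile of weighted branching trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a limit theorem for the profile of the family tree of a general (Crump–Mode–Jagers) branching process with integer edge weights. Birth times and weights may be arbitrarily dependent, and no Markov property is assumed. One formula describes the profile at time $t$ simultaneously at all levels whose expected size is of larger order than $t$. Where the expected size is of order $t$ we find the limit law of the profile, and with it that of the weighted height. Applications include $b$-ary trees with general lifetimes, lopsided trees, search trees and sublinear preferential attachment trees.

## 1. Introduction

The profile of a rooted tree counts the nodes at each distance from the root. Its center governs the typical depth and the width, and its two ends are the saturation level and the height. For random trees of logarithmic height, the center and the ends have mostly been studied separately.

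Chauvin, Drmota and Jabbour-Hattab (2001) and Chauvin et al. (2005) showed that the profile of the binary search tree, divided by its mean, converges almost surely to a random analytic function. Schopp (2010) extended this to the weighted $b$-ary trees of Broutin and Devroye (2006) with exponential lifetimes. Kabluchko, Marynych and Sulzbach (2017) added Edgeworth expansions, and Sénizergues (2021) treated weighted recursive trees. Convergence in distribution was obtained by the contraction method in Fuchs, Hwang and Neininger (2006) and, for $m$-ary search trees in part of the range, in Drmota, Janson and Neininger (2008).

These results have two restrictions. The almost sure theorems rely on the profile polynomial being a martingale, which fails for general lifetimes. In that generality Biggins (1995) found the exponential order of the profile, and Broutin, Devroye and McLeish (2008) found the first-order term of the height. Moreover, all the profile theorems stop at a distance of order $\log n$ from the height.

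Much is known about the height itself when all edges have unit length; see Reed (2003), Drmota (2003), Corre (2017), Pain and Sénizergues (2022) and Zhang (2026). For nonlattice branching random walks in discrete time, Aïdékon (2013) and Madaule (2017) found the limit laws of the extremes. The region between the center and the extremes has been described for branching Brownian motion by Cortines, Hartung and Louidor (2019) and by Flath (2025), whose theorem is the closest predecessor of ours.

In this paper we remove both restrictions. Let $U_t(l)$ be the profile at time $t$ and level $l$, and let $m=m_t(l)$ be its mean. Our main result, Theorem 6.4, states that

$$U_t(l)=(1+o(1))\,W(\theta_{t,l})\;m\;\frac{\log(m/t)}{\log(m\sqrt t)}$$

in probability, simultaneously for all levels with $m/t\to\infty$. Here $W$ is a martingale limit and $\theta_{t,l}$ is the saddle point. The last factor has the same form for every model. Away from the ends it tends to one, and there the convergence is almost sure and holds for weights in $\mathbb Z^d$ (Theorem 6.1). When $m$ is of order $t$ the formula breaks down and the profile has a random limit (Theorem 6.5). This gives the limit law of the weighted height.

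We do not invert a profile polynomial. Instead we write the profile as a sum of martingale differences, one for each node, and estimate them separately for nodes near a barrier and nodes far from it. Several ingredients are borrowed. The barrier goes back to Bramson (1978), and we use it in the form of Roberts (2013). Conditioning on the early part of the tree is used by Glenz, Kistler and Schmidt (2018) and Flath (2025). Stopping shortly before the final time, as we do for Theorem 6.5, follows Bramson, Ding and Zeitouni (2016).

The paper is organized as follows. Section 2 introduces the model and Section 3 the martingales. Section 4 contains the random walk estimates, and Section 5 studies $W$ near a critical parameter. The profile theorems are stated and proved in Section 6, and Section 7 gives examples.

## 2. The framework

Let $\mathbb T$ be $\mathbb R$ or $\mathbb Z$, with Lebesgue or counting measure $da$, and let $\mathbb G=\mathbb T\times\mathbb Z^d$. For $x=(a,j)\in\mathbb G$ put $|x|=|a|+|j|$.

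An individual has $N\in\{1,2,\dots,\infty\}$ children. Its $i$th child is born at age $E_i\in\mathbb T\cap[0,\infty)$, and the edge to this child has weight $Z_i\in\mathbb Z^d$. We write $\xi_i=(E_i,Z_i)$. The individual also carries a *characteristic*, a random measurable function $\phi:\mathbb G\to[0,\infty)$ which vanishes for $a<0$. The value $\phi(a,j)$ is its contribution, at age $a$, to the level $j$ beyond its own. The joint law of $(\xi_i)_i$ and $\phi$ is arbitrary.

Each node $u$ of the family tree receives an independent copy of these data. The root has position $0$, and $x_{ui}=x_u+\xi_{ui}$. Thus $x_u=(\sigma_u,D_u)$ consists of the birth time and the weighted depth of $u$. For $x=(t,l)$ the *profile* and its mean are

$$U_t(l)=U(x):=\sum_u\phi_u(x-x_u),\qquad m_t(l)=m(x):=\mathbb EU(x).$$

Let $\mu$ be the intensity measure of $\sum_i\delta_{\xi_i}$. We make two assumptions throughout.

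**(A1)** $\mathbb P(N\ge2)>0$, and the support of $\mu$ generates a dense subgroup of $\mathbb G$.

**(A2)** There are an open convex set $\Theta\ni0$ and a function $\alpha:\Theta\to\mathbb R$ such that $V_\theta(a,j):=\alpha(\theta)a-\theta\cdot j$ satisfies $\int e^{-V_\theta}d\mu=1$. For each $\theta\in\Theta$ there are $\varepsilon>0$ and $p>1$ with $\sum_ie^{-V_\theta(\xi_i)+\varepsilon|\xi_i|}\in L^p$.

We call $\phi$ *admissible at $\theta$* if it is not almost everywhere zero, its paths $a\mapsto\phi(a,j)$ have one-sided limits, and $\sup_x\phi(x)e^{-V_\theta(x)+\varepsilon|x|}\in L^p$ for some $\varepsilon>0$, $p>1$. This is an open condition on $\theta$. If it holds on a compact set $\mathcal C$, then for some $\varepsilon>0$ and $p\in(1,2]$,

$$\Xi:=1+\sup_{\theta\in\mathcal C}\Big(\sum_ie^{-V_\theta(\xi_i)+\varepsilon|\xi_i|}+\sup_x\phi(x)e^{-V_\theta(x)+\varepsilon|x|}\Big)\in L^p .$$

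The copy of $\Xi$ belonging to $u$ is $\Xi_u$.

Under $P_\theta$ let $(\mathbf S_k)$ be a random walk on $\mathbb G$ with step law $e^{-V_\theta}\mu$. Let $S_k$ be its time coordinate, $\kappa(\theta)=E_\theta S_1$, and $G_\theta=\sum_kP_\theta(\mathbf S_k\in\cdot)$. We use the many-to-one formula

$$\mathbb E\sum_{|u|=n}e^{-V_\theta(x_u)}F(\text{path from the root to }u)=E_\theta F(\mathbf S_0,\dots,\mathbf S_n).$$

The function $\alpha$ is analytic and $\alpha(0)>0$. Differentiating (A2) shows that for a step $(E,Z)$ of the walk, $Z-\alpha'(\theta)E$ is centered with covariance $\kappa(\theta)\alpha''(\theta)$. By (A1), $\alpha''$ is positive definite. We set

$$\Lambda:=\{\theta\in\Theta:\alpha(\theta)>\theta\cdot\alpha'(\theta)\},$$

and we let $\theta_{t,l}$ be the solution of $\alpha'(\theta)=l/t$.

### General notation

Positive constants $C,c$ may change from line to line. A *cell* is a set $[r,r+1)\times\{l\}$. For $s>0$, the line $\mathcal L_s$ is the set of nodes born at time $s$ or later whose mother was born before $s$. We write $g_\theta$ for the centered normal density with covariance $\alpha''(\theta)$.

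**Lemma 2.1.** *The following hold uniformly for $\theta$ in a compact subset of $\Theta$.*

*(1) There are constants $C_0,C_1$ such that, for $r,y\ge0$ and all small $c\geq0$,*

$$G_\theta\{(a,j):r\le a<r+1,\ |(a,j)|\ge y\}\le Ce^{-c(y-C_0r)},$$

$$\mathbb E\sum_{v\in\mathcal L_s}e^{-V_\theta(x_v)}\mathbf 1\{|x_v|>C_1s\}\le Ce^{-cs}.$$

*(2) For a bounded interval $I\subset\mathbb T$, uniformly in $l$ as $t\to\infty$,*

$$t^{d/2}G_\theta\big((t+I)\times\{l\}\big)=\frac{|I|}{\kappa(\theta)}\,g_\theta\Big(\frac{l-t\alpha'(\theta)}{\sqrt t}\Big)+o(1).$$

*Proof.* (1) The expected number of steps spent in a unit time interval is bounded. For large $C_0$ and small $c$, the process $\exp(c\sum_{i\le k}|\mathbf S_i-\mathbf S_{i-1}|-cC_0S_k)$ is a supermartingale. Stopping it at the first visit to the set gives the first bound. For the second, either the position of the mother of $v$ or the last step has norm at least $C_1s/2$.

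(2) The measure $G_\theta$ is half the renewal measure of the lazy walk, which stands still with probability $1/2$. By (A1), the characteristic function of a lazy step has modulus less than one off the origin. The local limit theorem of Stone (1967) therefore applies: after $n$ steps, the probability of $(t+I)\times\{l\}$ is $|I|$ times the approximating normal density, up to $o(n^{-(d+1)/2})$. This is uniform in $(t,l)$ and over compact families of exponential tilts.

Tilting the time coordinate by $\pm n^{-1/2}$ also bounds this probability by $Cn^{-(d+1)/2}\exp(-|t-n\kappa/2|/\sqrt n)$. We may thus sum over $n$ by dominated convergence. The resulting Riemann sum integrates the normal density along the drift, which gives the formula. ∎

We have $m(x)=e^{V_\theta(x)}\int e^{-V_\theta(x-x')}\mathbb E\phi(x-x')\,G_\theta(dx')$. For admissible $\phi$ the integrand is almost everywhere continuous and at most $Ce^{-\varepsilon|x-x'|}$. Hence $m(x)\le Ce^{V_\theta(x)}$ and, uniformly in $\theta\in\mathcal C$ and $l$,

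$$t^{d/2}e^{-V_\theta(t,l)}m_t(l)=K(\theta)\,g_\theta\Big(\frac{l-t\alpha'(\theta)}{\sqrt t}\Big)+o(1),\tag{2.1}$$

where $K(\theta)=\kappa(\theta)^{-1}\sum_j\int e^{-V_\theta(a,j)}\mathbb E\phi(a,j)\,da>0$.

## 3. Martingales

Let $W_n(\theta)=\sum_{|u|=n}e^{-V_\theta(x_u)}$. For $\theta\in\Lambda$ we have $E_\theta V_\theta(\mathbf S_1)=\kappa(\alpha-\theta\cdot\alpha')>0$. So $\int e^{-pV_\theta}d\mu<1$ and $W_1(\theta)\in L^p$ for $p>1$ close to one. Under these two conditions, Biggins (1992, Theorem 2), applied to the branching random walk $(x_u)$, gives convergence of $W_n$, almost surely and in $L^1$, uniformly in a complex neighborhood of $\theta$. The limit $W$ is thus analytic on $\Lambda$.

**Lemma 3.1.** *Almost surely, $W(\theta)>0$ for all $\theta\in\Lambda$.*

*Proof.* Let $q$ be the probability that $W$ has a zero in a given closed ball. By Fatou's lemma, a zero of $W$ is a zero of the limits belonging to all children of the root. Hence $q\le\mathbb Eq^N$, which forces $q\in\{0,1\}$. Since $W$ is continuous with mean one, $q<1$ for a small ball around any given point. ∎

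Let $0\in B\subset\mathbb G$. We call $u$ *good* if $u$ and all its ancestors have their positions in $B$. Let $U^B(x)$ be the contribution of the good nodes to $U(x)$. Let $m^B(x';x)$ be its mean when the root is placed at $x'$; this is zero for $x'\notin B$. For good $u$ put

$$\Delta_u:=\phi_u(x-x_u)+\sum_im^B(x_{ui};x)-m^B(x_u;x).$$

Telescoping over generations gives, with all sums restricted to good nodes,

$$U^B(x)=\sum_{\sigma_u<s}\phi_u(x-x_u)+\sum_{v\in\mathcal L_s}m^B(x_v;x)+\sum_{\sigma_u\ge s}\Delta_u .\tag{3.1}$$

Similarly, let $W^B(\theta)$ be the limit of the contribution of the good nodes to $W_n(\theta)$. Its mean from $x'$ is $e^{-V_\theta(x')}\pi(x')$, where $\pi(x')$ is the $P_\theta$-probability that the walk started at $x'$ never leaves $B$. With $\Delta_u^\theta:=\sum_ie^{-V_\theta(x_{ui})}\pi(x_{ui})-e^{-V_\theta(x_u)}\pi(x_u)$ we get

$$W^B(\theta)=\sum_{v\in\mathcal L_s}e^{-V_\theta(x_v)}\pi(x_v)+\sum_{\sigma_u\ge s}\Delta^\theta_u ,\tag{3.2}$$

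where the series is summed by generation. The same identity holds with generation $n$ and $\{|u|\ge n\}$ in place of $\mathcal L_s$ and $\{\sigma_u\ge s\}$.

Call a set $\mathcal A$ of good nodes *predictable* if the event $\{u\in\mathcal A\}$ is determined by the strict ancestors of $u$. Given the earlier generations, the $\Delta_u$ of one generation are independent and centered. The inequality of von Bahr and Esseen (1965) therefore gives, for $1\le p\le2$,

$$\mathbb E\Big|\sum_{u\in\mathcal A}\Delta_u\Big|^p\le4\,\mathbb E\sum_{u\in\mathcal A}|\Delta_u|^p,\tag{3.3}$$

and likewise for $\Delta_u^\theta$.

## 4. Random walks above a barrier

In this section and the next, $d=1$ and $\theta_+\in\Theta$ is a positive *critical parameter*, that is, $\alpha(\theta_+)=\theta_+\alpha'(\theta_+)$. Since $(\alpha-\theta\alpha')'=-\theta\alpha''$, we have $[0,\theta_+)\subset\Lambda$. Negative critical parameters are handled by changing the sign of the weights.

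Write $V=V_{\theta_+}$ and $\theta=\theta_+(1-\delta)$, where $0\le\delta\le\delta_0$ and $\delta_0\le1/2$ is small. We use $\delta$ as an index in place of $\theta$. Then

$$V_\theta(a,j)=(1-\delta)V(a,j)+q(\delta)a,\qquad q(\delta):=\alpha(\theta)-(1-\delta)\alpha(\theta_+).$$

Here $q(0)=q'(0)=0$ and $q''(0)=\beta:=\theta_+^2\alpha''(\theta_+)$. The walk $Y_k:=V(\mathbf S_k)$ satisfies $E_\delta Y_1=\kappa q'(\delta)$ and $E_0Y_1^2=\kappa\beta$.

We call a function $f$ *slow* if $|f(s)-f(s')|\le2\log(1+|s-s'|)$ for all $s,s'$. All estimates below are uniform in $\delta$ and in the slow function.

**Lemma 4.1.** *There is $c_1>0$ with the following property. Let $f$ be slow with $f(0)=0$, and let $\rho\ge2$, $\delta\rho\le c_1$ and $0\le z\le\rho$. Let $\tau$ be the exit time of $X_k=z\pm Y_k+f(S_k)$ from $[0,\rho]$, and let $O$ be the distance of $X_\tau$ from $[0,\rho]$. Then*

$$E_\delta S_\tau\le C(1+z)\rho,\qquad E_\delta O\le C\log(2+z),$$

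$$|\rho P_\delta(X_\tau>\rho)-z|\le C\log(2+z)+C\delta\rho(1+z).$$

*Proof.* By the Berry–Esseen theorem, in any block of $C\rho^2$ steps the process exits with conditional probability at least $1/2$. Hence $E\tau^2\le C\rho^2E\tau$ and $E\log^2\tau\le C\log^2\rho$. Put $\Gamma=1+E\log\tau$.

The largest step up to time $\tau$ is at most $C\log\tau+\sum_k(|\mathbf S_k-\mathbf S_{k-1}|-C\log k)_+$, and the last sum is bounded in $L^2$. Therefore $O+|f(S_\tau)|$ has mean at most $C\Gamma$ and second moment at most $C\rho$. Wald's first identity gives

$$|\rho P(X_\tau>\rho)-z|\le C\Gamma+C\delta E\tau .$$

His second identity gives

$$cE\tau\le EY_\tau^2+\delta^2E\tau^2\le C\rho\,(z+\Gamma+\delta E\tau)+C\delta^2\rho^2E\tau .$$

For small $c_1$ it follows that $E\tau\le C\rho(z+\Gamma)$ and $\rho P(X_\tau>\rho)\le C(z+\Gamma)$.

It remains to show that $\Gamma\le C\log(2+z)$. We already know that $\Gamma\le C\log\rho$. Applying the last two bounds to the interval $[0,\sqrt k]$ gives $P(\tau>k)\le C(z+\log k)/\sqrt k$ for $\max(z,2)^2\le k\le\rho^2$. Beyond $\rho^2$ the tail decays geometrically on the scale $\rho^2$. Now sum $P(\tau>k)/k$ over $k$. ∎

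Put $\Phi_T(z)=\min\{1,(1+z)(\delta+(1+T)^{-1/2})\}$. Lemma 4.1 with $\rho=c_1/(\delta+(1+T)^{-1/2})$ and Markov's inequality yield

$$P_\delta(X_k\ge0\text{ whenever }S_k<T/4)\le C\Phi_T(z).\tag{4.1}$$

In particular, $\pi_\delta(z):=P_\delta(z+Y_k\ge0\text{ for all }k)\le C(1+z)\delta$.

Let $\gamma$ be a slow function, the *barrier*. The *height* of a point $x=(s,j)$ is $V(x)-\gamma(s)$. Let $G_\delta(x,\cdot)$ be the renewal measure of the walk started at $x$, and $G^\gamma_\delta(x,\cdot)$ that of the walk killed when its height becomes negative.

**Lemma 4.2.** *Let $x=(s,j)$ have height $z\ge0$. Let $Q=(s+T+I)\times\{l\}$, where $I\subset[0,1)$ is an interval of positive measure, and let $h\ge0$ be the supremum of the heights in $Q$.*

*(1) We have $G_\delta^\gamma(x,Q)\le C(1+T)^{-1/2}\Phi_T(z)\Phi_T(h)$.*

*(2) Fix $A,\eta>0$. There is $z_0$, and for each $I$ there is $T_0$, such that*

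$$\Big|\frac{G_\delta^\gamma(x,Q)}{G_\delta(x,Q)\,(1-e^{-2zh/(\beta T)})}-1\Big|\le\eta$$

*whenever $T\ge T_0$, $z_0\le z\le T^{1/3}$, $h\ge z_0$ and $|h-q'(\delta)T|\le A\sqrt T$.*

*(3) As $z\to\infty$, $\pi_\delta(z)\sim1-e^{-2\delta z}$ uniformly in $\delta\in(0,\delta_0]$.*

*Proof.* (1) We may assume that $T$ is large. Paths with a step of duration more than $T/8$ have total mass at most $Ce^{-cT}$. Cut every other path into three pieces. The initial piece ends as soon as its duration reaches $T/4$, and the final piece is defined in the same way for the reversed path. The middle piece then lasts at least $T/4$, and summing over it gives at most $CT^{-1/2}$ by Lemma 2.1(2). So the paths whose initial and final pieces lie in given events $A_1,A_2$ have mass at most

$$CT^{-1/2}P_\delta(A_1)P_\delta(A_2)+Ce^{-cT}.\tag{4.2}$$

Along the reversed path the height lies between the two processes

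$$h-Y_k\pm\big(C+2\log(1+S_k)\big).\tag{4.3}$$

Now apply (4.1) to both pieces.

(2) It suffices to consider sequences with $z,h,T\to\infty$, where $T$ is so large that Lemma 2.1(2) applies to $I$. Then (4.2) holds with an additional factor $|I|$. We pass to subsequences freely, and put $\ell=(\delta+T^{-1/2})^{-1}$.

Dividing by $G_\delta(x,Q)$ turns the paths from $x$ to $Q$ into a probability law, which we call the bridge. It is invariant under reversing the order of the steps. Stop the bridge when its duration reaches $uT$, where $u<1$. It then has density $G_\delta(x+\mathbf S,Q)/G_\delta(x,Q)$ with respect to $P_\delta$, where $\mathbf S$ is the stopped walk. By Lemma 2.1(2), outside an event of negligible mass this density is bounded and asymptotic to a ratio of normal densities.

*Step 1.* Suppose that $z,h\ge\eta'\ell$ for a fixed $\eta'>0$. In this step we only require $z=O(\ell)$ or $z\le T^{1/3}$. We claim that the bridge stays above the barrier with probability $1-e^{-2zh/(\beta T)}+o(1)$.

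If $\delta\sqrt T$ is bounded, Donsker's theorem and the density above, used from both ends, show that the rescaled height converges to a Brownian bridge with variance parameter $\beta$. The barrier varies by $o(\sqrt T)$ only, so the claim is the reflection principle.

If $\delta\sqrt T\to\infty$, then $h\sim q'(\delta)T\gg\sqrt T$. Under $P_\delta$, the reversed height stays above $h/4$ for a duration $2T/3$ with probability tending to one. The forward height becomes negative after time $M\ell^2$ with probability at most $C/M+o(1)$, by the Hájek–Rényi inequality. Both statements pass to the bridge, because the densities at $u=2/3$ are bounded. Up to time $M\ell^2=o(T)$ the density tends to one, so we may compute under $P_\delta$.

If $\delta z\to\infty$, the survival probability tends to one. Otherwise $\delta\to0$, and Donsker's theorem on the scale $1/\delta$ gives $1-e^{-2\delta z}+o(1)$ as $M\to\infty$. In this case $\delta\sim h/(\beta T)$, and the claim follows.

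*Step 2.* Put $\rho=\eta'\ell$ with $\eta'$ small. If $z\ge\rho$, then $\ell=o(\sqrt T)$, so $h\ge\rho$ and Step 1 applies.

If $z<\rho$, stop the path when its height leaves $[0,\rho]$. If also $h<\rho$, which forces $\ell\asymp\sqrt T$, do the same for the reversed path. There we use the two processes (4.3) for the upper and the lower bound; they differ by $O(\log T)=o(\rho)$.

By Lemma 4.1, the forward path exits at the top with probability $(1+O(\eta')+o(1))z/\rho$. The exit takes longer than $\sqrt{\eta'}\ell^2$, or overshoots by more than $\eta'\rho$, with probability at most $(C\sqrt{\eta'}+o(1))z/\ell$. The same holds for the reversed path with $h$ in place of $z$. By (4.2), these exceptional paths have mass $O(\sqrt{\eta'})\,|I|T^{-1/2}zh/T$.

For the other paths, Step 1 applies to the middle piece. Its mass without killing is $(1+O(\sqrt{\eta'}))G_\delta(x,Q)$. So, up to a factor $1+O(\sqrt{\eta'})$, the survival probability of the bridge is

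$$\frac z\rho\big(1-e^{-2\rho h/(\beta T)}\big)\quad\text{if }h\ge\rho,\qquad\qquad\frac z\rho\,\frac h\rho\big(1-e^{-2\rho^2/(\beta T)}\big)\quad\text{if }h<\rho.$$

The exponents are $O(\eta')$, so both expressions equal $(1+O(\eta'))(1-e^{-2zh/(\beta T)})$. Let $\eta'\to0$.

(3) Repeat the forward parts of Steps 1 and 2 under $P_\delta$, with $\ell=1/\delta$. ∎

## 5. The martingale limit at a critical parameter

The branching random walk $(V(x_u))$ is in the boundary case and has exponential moments. We use two standard facts about it; see Biggins and Kyprianou (2004) and Shi (2015, Chapters 3 and 5). Almost surely, every half-line $(-\infty,K]$ contains $V(x_u)$ for only finitely many $u$. Also,

$$\sum_{|u|=n}V(x_u)e^{-V(x_u)}\to W^*\in(0,\infty)\qquad\text{a.s.}$$

In this section $B=\{V\ge-L\}$ for a fixed $L>0$. With probability tending to one as $L\to\infty$, all nodes are good, and then $W^B=W$.

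**Lemma 5.1.** *Let $s\ge2$ and $k\ge1$. Let $\mathcal A$ be a predictable set of good nodes born at time $s$ or later, and let $\mathcal D\subset(0,\delta_0]$ have at most $s^k$ elements. Then, with $C=C(L,k)$,*

$$\mathbb E\max_{\delta\in\mathcal D}\frac1\delta\Big|\sum_{u\in\mathcal A}\Delta^\theta_u\Big|\le Cs^{-1/3}.$$

*Proof.* With $z_u=V(x_u)+L$ we have $|\Delta_u^\theta|/\delta\le C(1+z_u)e^{-V_\theta(x_u)}\Xi_u$.

First consider the nodes with $z_u\le A\log(1+\sigma_u)$. For them, $\delta V(x_u)-q(\delta)\sigma_u\le C\delta\sqrt{\sigma_u}-c\delta^2\sigma_u\le C$. Hence $e^{-V_\theta(x_u)}\le Ce^{-V(x_u)}$ for all $\delta$ at once. By Lemma 4.2(1) with $\delta=0$, the sum of their bounds has mean at most $C\sum_{i\ge s-1}i^{-3/2}\log^3(2+i)\le Cs^{-1/3}$.

For the other nodes, $V_\theta(x_u)\ge z_u/2-L$ gives

$$(1+z_u)^pe^{-pV_\theta(x_u)}\le Ce^{-V_\theta(x_u)}(1+\sigma_u)^{-A(p-1)/3}.$$

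By (3.3) and Lemma 2.1(1), their sum has $p$th moment at most $Cs^{-k-1}$ if $A$ is large. Sum this over $\mathcal D$. ∎

For the one-parameter family of martingales of an ordinary branching random walk, the following result is due to Madaule (2016).

**Proposition 5.2.** *Almost surely, $W(\theta)/\delta\to2W^*$ as $\delta\downarrow0$.*

*Proof.* Let $n$ run through the powers of two, so that the intervals $[n^{-3},n^{-2}]$ cover a right neighborhood of zero. Let $\mathcal D$ be a grid of mesh $n^{-22}$ in $[n^{-3},n^{-2}]$. We use (3.2) at generation $n$.

By Chernoff's bound, the nodes with $|u|\ge n$ and $\sigma_u<cn$ make an exponentially small contribution in mean. So do those with $|u|=n$ and $|x_u|>Cn$. Lemma 5.1 applies to the nodes with $|u|\ge n$ and $\sigma_u\ge cn$. By the Borel–Cantelli lemma, almost surely on $\{\inf V(x_u)\ge-L\}$ and uniformly on $\mathcal D$,

$$\frac{W(\theta)}\delta=\frac1\delta\sum_{|u|=n,\ |x_u|\le Cn}e^{-V_\theta(x_u)}\pi_\delta(V(x_u)+L)+o(1).$$

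In this sum $\delta|x_u|\to0$ and $V(x_u)\to\infty$ uniformly. By Lemma 4.2(3), the right-hand side tends to $2W^*$.

It remains to interpolate between grid points. For $p'=1+c\delta$ we have $\int e^{-p'V_\theta}d\mu\le1-c\delta^2$. The first two derivatives of $W_{i+1}-W_i$ are sums over $|u|=i$ of conditionally independent centered terms, bounded by $C(1+|x_u|)^2e^{-V_\theta(x_u)}\Xi_u$. By the von Bahr–Esseen inequality, their $L^{p'}$ norms are at most $C(1+i)^2(1-c\delta^2)^{i/2}$. Hence $\mathbb E|W'(\theta)|+\mathbb E|W''(\theta)|\le C\delta^{-6}$.

So the supremum of $|W'|$ over $\delta\in[n^{-3},n^{-2}]$ has mean at most $Cn^{18}$. The interpolation error in $W/\delta$ has mean $O(1/n)$, which is summable. ∎

Together with Lemma 3.1, this shows that $W(\theta)/\delta$ is almost surely bounded away from $0$ and $\infty$ on $(0,\delta_0]$.

## 6. Profiles and large deviation results

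We begin with the levels away from the ends, where $d$ is arbitrary. For unit weights the next theorem is close to the local limit theorem in Biggins (1992), with the roles of time and space exchanged.

**Theorem 6.1.** *Let $\phi$ be admissible on a compact set $\mathcal C\subset\Lambda$. Then, almost surely,*

$$\lim_{t\to\infty}\ \sup_{l:\ l/t\in\alpha'(\mathcal C)}\Big|\frac{U_t(l)}{m_t(l)}-W(\theta_{t,l})\Big|=0.$$

*Proof.* First let $t$ run through an arithmetic progression. Put $x=(t,l)$ and $\theta=\theta_{t,l}$. We use (3.1) and (3.2) with $B=\mathbb G$ and $s=t^{1/4}$.

Both $e^{-V_\theta(x)}|\Delta_u|$ and $|\Delta^\theta_u|$ are at most $Ce^{-V_\theta(x_u)}\Xi_u$. For $p$ close to one and small $c$,

$$\mathbb E\sum_{\sigma_u\ge s}e^{-pV_\theta(x_u)}\le e^{-cs}\sum_n\Big(\int e^{-pV_\theta(a,j)+ca}\,d\mu\Big)^n\le Ce^{-cs}.$$

By (3.3), the last sums in (3.1), divided by $e^{V_\theta(x)}$, and in (3.2) are $O(e^{-cs})$ in $L^1$. The same bound holds for the first sum in (3.1), by admissibility, and for the nodes of $\mathcal L_s$ with $|x_v|>C_1s$, by Lemma 2.1(1). There are $O(t^d)$ levels. So all these errors are almost surely $o(t^{-d/2})$, uniformly in $l$.

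For $|x_v|\le C_1s$, (2.1) gives $m(x-x_v)=(1+o(1))e^{-V_\theta(x_v)}m(x)$ uniformly. Comparing (3.1) with (3.2) proves the theorem along the progression.

For $\mathbb T=\mathbb R$, let $\phi^+(a,j)$ and $\phi^-(a,j)$ be the supremum and infimum of $\phi(\cdot,j)$ over $[a-\eta,a]$. These characteristics are admissible for small $\eta$, and

$$U^{\phi^-}_{t_0}(l)\le U_t(l)\le U_{t_0}^{\phi^+}(l)\qquad\text{for }t_0-\eta\le t\le t_0 .\tag{6.1}$$

Their constants $K$ in (2.1) converge to that of $\phi$, uniformly in $\theta$, as $\eta\to0$. Apply the result with $t_0\in\eta\mathbb Z$ on a slightly larger compact set, and let $\eta\to0$. ∎

From now on $d=1$, and $\phi$ is admissible at the critical parameter $\theta_+$. For $L\ge0$ we use the barrier

$$\gamma(s)=\frac32\log\frac{1+t}{1+t-s}-L,\qquad0\le s\le t,$$

extended as a constant beyond $t$. It is slow. Let $B$ be the set of points of nonnegative height.

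**Lemma 6.2.** *The probability that some node born by time $t$ is not good is at most $C(1+L)e^{-L}$.*

*Proof.* A node of height $z$ has on average at most $Ce^{-z-cz}$ children of negative height. This follows from the many-to-one formula for a single step and the exponential moments. By Lemma 4.2(1), the expected number of good nodes in a cell at time $s$ and height $z$ is at most $Ce^{z+\gamma(s)}(1+s)^{-3/2}(1+L)(1+z)$. Multiply the two bounds and sum over cells, using $\sum_{s\le t}e^{\gamma(s)}(1+s)^{-3/2}\le Ce^{-L}$. ∎

For a target $x=(t,l)$ put $y=V(x)$, and let $h=y-\gamma(t)$ be its height. We consider the levels with $h\ge1$ and $\theta_{t,l}=\theta_+(1-\delta)$, $\delta\le\delta_0$. There are $O(t)$ of them. For these levels $q'(\delta)=y/t$, so

$$\delta\asymp y/t,\qquad\delta\le C(t^{-1/2}+h/t).\tag{6.2}$$

We take $\theta=\theta_{t,l}$ and $\hat m_l:=e^{V_\theta(x)}t^{-3/2}h$. For a point $x'$ at time $t-r$ and height $z\ge0$, let

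$$\Gamma_l(x'):=t^{3/2}e^{-V_\theta(x')}\min\big\{(1+z)(1+r)^{-3/2},\ e^{-c|z-h|/(1+r)}\big\}.$$

Fix $r_0\ge1$. A good node with $t^{1/4}\le\sigma_u\le t$ is *late* if $\sigma_u>t-r_0$. If it is not late, it is *low* if its height is at most $A\log(2+t-\sigma_u)$, and *high* otherwise.

**Lemma 6.3.** *(1) With constants independent of $L$, we have $m^B(x';x)\le C\hat m_l\Gamma_l(x')$. For good $u$ born by time $t$,*

$$\phi_u(x-x_u)+\sum_im^B(x_{ui};x)+|\Delta_u|\le C\hat m_l\Gamma_l(x_u)\Xi_u .$$

*(2) If $A$ is large, then, with constants depending on $L$,*

$$\mathbb E\sum_{u\text{ low}}\max_l\Gamma_l(x_u)\le Cr_0^{-1/3}+o(1),\qquad\sum_l\mathbb E\sum_{u\text{ high}}\Gamma_l(x_u)^p\le Cr_0^{-2},$$

$$\sum_{l:\,h\ge h_0}\mathbb E\sum_{u\text{ late}}\Gamma_l(x_u)^p\le C(r_0)\,e^{-ch_0/r_0}.$$

*For a level with bounded $h$, all this remains true with $\theta=\theta_+$.*

*Proof.* (1) We have

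$$m^B(x';x)\le Ce^{V_\theta(x)-V_\theta(x')}\int e^{-\varepsilon|x-x''|}\,G_\delta^\gamma(x',dx''),$$

where the integral extends over times up to $t$. By Lemma 4.2(1) it is at most $C(1+r)^{-1/2}\Phi_r(z)\Phi_r(h)$. Moreover,

$$\Phi_r(z)\Phi_r(h)\le C(1+z)h/(1+r).$$

This is clear if $\delta\le C(1+r)^{-1/2}$. Otherwise (6.2) gives $\delta\le Ch/t$, and we use $\Phi_r(h)\le1$. This proves the first bound in the minimum.

The second follows from Lemma 2.1(1), with $c/(1+r)$ in place of $c$, because $V(x-x')=h-z+\frac32\log(1+r)$. Finally, if $c$ is small, one step $\xi$ multiplies $\Gamma_l$ by at most $Ce^{-V_\theta(\xi)+\varepsilon|\xi|}$. Together with admissibility, this gives the last assertion.

(2) A low node has $V(x_u)\le C\log t$ and $\sigma_u\ge t^{1/4}$. As in Lemma 5.1, $e^{-V_\theta(x_u)}\le Ce^{-V(x_u)}$ for all $l$. By Lemma 4.2(1) with $\delta=0$, the first expectation is at most

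$$C\sum_{t^{1/4}-1\le s\le t-r_0}\Big(\frac t{(1+s)(1+t-s)}\Big)^{3/2}\log^3(2+t-s)\le Cr_0^{-1/3}+o(1).$$

For the other two bounds, consider a cell at time $s=t-r$ and height $z$. Since $\gamma(s)\le C\sqrt s$, we have $\delta\gamma(s)-q(\delta)s\le C$. Hence on this cell

$$t^{3/2}e^{-V_\theta}\le C(1+r)^{3/2}e^{-z/2}.$$

Also,

$$t^{3/2}G_\delta^\gamma(0,\text{cell})\le C(1+r)^{3/2}(1+z)h^2 .$$

For $s\le t/2$ this is trivial, and for $s>t/2$ it follows from Lemma 4.2(1) and (6.2).

Write $\Gamma_l^p=\Gamma_l^{p-1}\Gamma_l$ and use $z+|z-h|\ge h$. The good nodes of the cell then contribute at most

$$Ch^2(1+r)^3e^{-cz}e^{-ch/(1+r)}$$

to $\mathbb E\sum\Gamma_l^p$. For high nodes, the sum of $e^{-cz}$ over $z$ is at most $C(1+r)^{-9}$ if $A$ is large. The values of $h$ are spaced by $\theta_+$, so $\sum_lh^2e^{-ch/(1+r)}\le C(1+r)^3$. Summing over $r\ge r_0-1$ gives the second bound, and summing over $r\le r_0$ and $h\ge h_0$ gives the third.

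Only the inequality in (6.2) was used, and it also holds for $\delta=0$. ∎

We can now state the main theorem.

**Theorem 6.4.** *Let $d=1$. Let $J\subset\Theta$ be a compact interval on which $\alpha(\theta)\ge\theta\alpha'(\theta)$ and $\phi$ is admissible. Let $\omega_t\to\infty$, and put*

$$\Psi_t(l):=\frac{\log(m_t(l)/t)}{\log(m_t(l)\sqrt t)}.$$

*Then, as $t\to\infty$,*

$$\sup\Big\{\Big|\frac{U_t(l)}{W(\theta_{t,l})\,m_t(l)\,\Psi_t(l)}-1\Big|\ :\ \frac lt\in\alpha'(J),\ m_t(l)\ge\omega_tt\Big\}\longrightarrow0\quad\text{in probability.}$$

**Remark.** The endpoints of $J$ may be critical. If both are, the condition $l/t\in\alpha'(J)$ can be dropped, because $m_t(l)$ is bounded outside this range. Theorem 6.5 shows that $\omega_t\to\infty$ is needed. We do not claim almost sure convergence here; for branching Brownian motion it fails near the tip (Flath, 2025).

*Proof of Theorem 6.4.* On compact subsets of $\Lambda$ we have $\Psi_t\to1$, and Theorem 6.1 and Lemma 3.1 apply. By symmetry it remains to treat the levels with $0<\delta\le\delta_0$.

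For these, (2.1) gives $\log m(x)=V_\theta(x)-\frac12\log t+O(1)$. Also $cy\le V_\theta(x)\le y$ and $V_\theta(x)=y+O(y^2/t)$. Hence $m(x)\ge\omega_tt$ implies $h\to\infty$. Distinguishing the cases $y\le\sqrt t$ and $y>\sqrt t$, we find $\Psi_t(l)\sim h/y$ uniformly. By (6.2),

$$m(x)\,\frac hy\,\delta\asymp\hat m_l .\tag{6.3}$$

Fix $L$. We work on the event that all nodes born by time $t$ are good and $\inf V(x_u)\ge-L$. By Lemma 6.2, its probability is close to one when $L$ is large. On this event $U=U^B$. We use (3.1) with $s=t^{1/4}$.

The first sum in (3.1) and the nodes of $\mathcal L_s$ with $|x_v|>C_1s$ are negligible at all levels, as in Theorem 6.1. In the last sum, bound the low terms by their absolute values, and apply (3.3) to the high and the late terms. Lemma 6.3 gives

$$\limsup_{t\to\infty}\ \mathbb E\max_l\frac1{\hat m_l}\Big|\sum_{\sigma_u\ge s}\Delta_u\Big|\le Cr_0^{-1/3}.$$

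Since $r_0$ is arbitrary, the left-hand side is zero.

The remaining nodes $v\in\mathcal L_s$ have heights $z_v=V(x_v)+L+o(1)\le Ct^{1/4}$, and $\min_vz_v\to\infty$ almost surely. Apply Lemma 4.2(2) near the target, and bound the points far from it by Lemma 4.2(1). This gives, uniformly,

$$m^B(x_v;x)=(1+o(1))\,m(x)\,e^{-V_\theta(x_v)}\big(1-e^{-2z_vh/(\beta t)}\big).$$

Next we claim that

$$1-e^{-2z_vh/(\beta t)}=(1+o(1))\,\frac hy\,\pi_\delta(V(x_v)+L).$$

We use Lemma 4.2(3). If $y\le\sqrt t$, both sides are asymptotic to $2z_vh/(\beta t)$, because $\delta\sim y/(\beta t)$. If $y>\sqrt t$, then $h\sim y$. In that case either $\delta\to0$ and the exponents are asymptotically equal, or both sides tend to one.

By (3.2) and Lemma 5.1, applied to our $O(s^4)$ values of $\delta$,

$$\sum_{v\in\mathcal L_s}e^{-V_\theta(x_v)}\pi_\delta(V(x_v)+L)=W(\theta)+o(\delta)\tag{6.4}$$

uniformly in probability. Altogether,

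$$U(x)=(1+o(1))\,m(x)\,\frac hy\,\big(W(\theta)+o(\delta)\big)+o(\hat m_l).$$

Since $W(\theta)/\delta$ is bounded away from zero, (6.3) completes the proof. ∎

We turn to the levels with $m_t(l)\asymp t$. Near the upper end these are the levels at which

$$\lambda_t(l):=t^{-3/2}e^{\alpha(\theta_+)t-\theta_+l}$$

is of order one.

**Theorem 6.5.** *Let $\phi$ be admissible at $\theta_+$. There is $c(\phi)\in(0,\infty)$ with the following property. If $\lambda_t(l_t)$ stays in a compact subset of $(0,\infty)$, then for every bounded random variable $\Upsilon$,*

$$\mathbb E\big[\Upsilon e^{-U_t(l_t)}\big]-\mathbb E\big[\Upsilon\exp\big(-c(\phi)W^*\lambda_t(l_t)\big)\big]\longrightarrow0 .$$

*Proof.* Write $x=(t,l_t)$ and $\lambda=\lambda_t(l_t)$, and take $\theta=\theta_+$. Fix a large $H$ and choose $L$ so that $h=H$. Then $L=H+O(1)$ and $\hat m_{l}\asymp1$, with constants that may depend on $H$.

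For $w=(a,j)$ with $0\le a\le t$, the point $x-w$ has height

$$h(w)=H-V(w)+\tfrac32\log(1+a),$$

which does not depend on $t$. Hence neither does $F(w)$, defined as $1-\mathbb Ee^{-U^B(x)}$ for a root placed at $x-w$. We have $F(w)\le m^B(x-w;x)$.

For $\mathbb T=\mathbb R$, $F$ is almost everywhere continuous. Indeed, only finitely many nodes are born in bounded time. The height of each is a strictly concave function of $a$, and so vanishes at most twice. Thus in each realization $U^B(x)$ is continuous in $a$ outside a countable set, and Fubini's theorem applies.

*Step 1.* Fix $r\ge1$, and let $\mathcal F$ be generated by the data of the nodes born before $t-r$. Put

$$\tilde U:=\sum_{v\in\mathcal L_{t-r}\text{ good}}F(x-x_v).$$

This is $U^B(x)$ for the characteristic $\tilde\phi(w)=\mathbf 1\{a>r\}\sum_iF(w-\xi_i)\mathbf 1\{E_i\ge a-r\}$. Its mean function $\tilde m$ is at most $m^B$. So $\tilde\phi_u$ and the corresponding differences in (3.1) obey the bound of Lemma 6.3(1), and they vanish for $\sigma_u\ge t-r$.

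The nodes born before $t-r$ contribute at most $Ce^{-cr}$ to $\mathbb EU^B(x)$. Up to this error, $\mathbb E[e^{-U^B(x)}\mid\mathcal F]$ equals $\prod_v(1-F(x-x_v))$. The product differs from $e^{-\tilde U}$ by at most

$$\sum_vF(x-x_v)^2\le\sum_u\min(\tilde\phi_u,\tilde\phi_u^{\,p}).$$

Use Lemma 6.3(2) with $r_0=r$, both for this sum and for the last sum in (3.1). With $s=t^{1/4}$ we obtain

$$\mathbb E\Big|\mathbb E[e^{-U^B(x)}\mid\mathcal F]-\exp\Big(-\sum_{v\in\mathcal L_s\text{ good}}\tilde m(x_v;x)\Big)\Big|\le Cr^{-1/3}+o(1).\tag{6.5}$$

*Step 2.* Put $\psi(w)=e^{-V(w)}\mathbb E\tilde\phi(w)$, so that

$$\tilde m(x_v;x)=e^{y-V(x_v)}\int\psi(x-x')\,G_0^\gamma(x_v,dx').$$

The function $\psi$ is almost everywhere continuous and vanishes for $a\le r$. By Lemma 6.3(1) it decays exponentially in $|w|$ for fixed $r$. By the same lemma, $\psi(w)\le C(1+h(w))(1+a)^{-3/2}$ for $h(w)\ge0$, with $C$ independent of $r$.

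Given $\eta$, take $z_0\ge1$ from Lemma 4.2(2), and let $|x_v|\le C_1s$. On $\{h(w)\ge z_0\}$, the measure $G_0^\gamma(x_v,x-dw)$ is asymptotically within a factor $1\pm\eta$ of a constant multiple of $t^{-3/2}z_vh(w)\,da$. By Lemma 4.2(1), the set $\{h(w)<z_0\}$ contributes at most $Ct^{-3/2}z_vz_0^3r^{-1/2}$ to the integral. Therefore

$$\tilde m(x_v;x)=\lambda z_ve^{-V(x_v)}\big(c_{H,\eta,r}+O(\eta+z_0^3r^{-1/2})+o(1)\big).$$

Here $c_{H,\eta,r}\ge0$ does not depend on $t$, and it is bounded in terms of $H$ because $\tilde m\le m^B$.

Apply (6.4) with $\delta=1/t$, together with Lemma 4.2(3) and Proposition 5.2. It follows that $\sum_{v\in\mathcal L_s}z_ve^{-V(x_v)}\to W^*$ in probability.

*Step 3.* Combine this with (6.5) and Lemma 6.2. The $L^1$ distance between $\mathbb E[e^{-U(x)}\mid\mathcal F]$ and $\exp(-c_{H,\eta,r}W^*\lambda)$ becomes arbitrarily small for large $t$ if we choose $H$, $\eta$ and $r$ in this order. Let $c(\phi)\in[0,\infty]$ be a limit point of the constants along such choices. Since $\Upsilon$ can be approximated in $L^1$ by $\mathcal F$-measurable variables, the asserted limit holds. That limit determines $c(\phi)$, so the constant does not depend on the compact set.

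By Lemmas 6.2 and 6.3(1), $U(x)$ is tight, so $c(\phi)<\infty$. If $c(\phi)$ were zero, $U_t(l_t)$ would tend to zero in probability along some sequence with $\lambda_t(l_t)\to\infty$ slowly. This contradicts Theorem 6.4. ∎

Applied to $\sum_kf(k)\phi(a,j+k)$, with $f\ge0$ finitely supported, the theorem gives the joint Laplace transform of the profile near its end. For integer-valued $\phi$, the limits are compound Poisson given $W^*$, with intensity proportional to $W^*\lambda$.

**Corollary 6.6.** *Let $\phi$ be integer-valued and admissible at $\theta_+$, and let $\mathcal H_t=\max\{l:U_t(l)>0\}$. There is $c_*\in(0,\infty)$ such that*

$$\sup_{l\in\mathbb Z}\Big|\mathbb P(\mathcal H_t<l)-\mathbb E\exp\big(-c_*W^*\lambda_t(l)\big)\Big|\longrightarrow0 .$$

*The same holds with a bounded factor $\Upsilon$ inserted in both terms.*

*Proof.* The characteristic $\bar\phi(a,j)=\sum_{k\ge0}\phi(a,j+k)$ is admissible because $\theta_+>0$. Its profile vanishes at $l$ exactly when $\mathcal H_t<l$. Apply Theorem 6.5 to $n\bar\phi$ and let $n\to\infty$. The constants increase to a limit $c_*>0$, and the claim follows for $\lambda$ in compact sets.

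For small $\lambda$, choose $L$ so that $h=1$. Lemmas 6.2 and 6.3(1) then give $\mathbb P(\mathcal H_t\ge l)\le C\lambda(1+|\log\lambda|)$. Hence $c_*<\infty$. Uniformity in $l$ follows from monotonicity. ∎

Finally we pass to trees of given size. Let $\mathbb T=\mathbb R$, and let the size be counted by a bounded càdlàg function of age that is not almost everywhere zero. By Nerman (1981), the size at time $t$ is almost surely asymptotic to $c_0e^{\alpha(0)t}W(0)$ for a constant $c_0>0$. Let $\tau_n$ be the first time it reaches $n$, and put $t_n=\log(n/c_0)/\alpha(0)$.

**Corollary 6.7.** *Theorems 6.1 and 6.4 hold with $t=t_n$ if $U_t$ is replaced by $U_{\tau_n}$ and $W(\theta)$ by*

$$M(\theta):=W(\theta)\,W(0)^{-\alpha(\theta)/\alpha(0)} .$$

*If $\mathcal H_t$ is monotone in $t$, Corollary 6.6 holds with $t=t_n$ for $\mathcal H_{\tau_n}$, with $W^*W(0)^{-\alpha(\theta_+)/\alpha(0)}$ in place of $W^*$. In particular,*

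$$\mathcal H_{\tau_n}=\frac{\alpha'(\theta_+)}{\alpha(0)}\log n-\frac3{2\theta_+}\log\log n+O_{\mathbb P}(1).$$

*Proof.* Almost surely, $\tau_n-t_n\to-\log W(0)/\alpha(0)$. By (2.1), a bounded time shift $a$ multiplies $m_t(l)$ by $(1+o(1))e^{\alpha(\theta)a}$. It changes $\Psi_t(l)$ and $W(\theta_{t,l})$ by factors $1+o(1)$; near $\theta_+$ this follows from (6.2) and Proposition 5.2. By (6.1), Theorem 6.4 holds uniformly over bounded time shifts. This proves the first assertion.

For the second, let $\Upsilon$ be the indicator that $\log W(0)$ lies in a short interval. On this event $\tau_n$ eventually lies between two nearby deterministic times. Apply Corollary 6.6 at both times, sum over the intervals, and let their length tend to zero. ∎

## 7. Examples

**Example 7.1 (Weighted $b$-ary trees with general lifetimes).** Each node lives for a time $E>0$ and is then replaced by $b$ children. Their edge weights are independent of $E$, and each is distributed as a bounded vector $Z$. The external profile corresponds to $\phi(a,j)=\mathbf 1\{0\le a<E,\ j=0\}$, and $\alpha$ solves

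$$b\,\mathbb Ee^{-\alpha E}\,\mathbb Ee^{\theta\cdot Z}=1 .$$

Condition (A1) holds if $E$ is not concentrated on a translate of a lattice and the support of $Z$ generates $\mathbb Z^d$. Condition (A2) and admissibility hold as long as $\alpha(\theta)$ lies in the interior of the domain of the Laplace transform of $E$.

For exponential $E$, Theorem 6.1 and Corollary 6.7 recover the profile convergence of Schopp (2010). Lifetimes that depend on the weights and on those of siblings, as in Broutin, Devroye and McLeish (2008), are covered as well. In that case take the internal nodes as individuals and let $\phi(a,j)=\#\{i:Z_i=j,\ 0\le a<E_i\}$.

**Example 7.2 (Lopsided trees and the left minus right exceedance).** Let the lifetimes be standard exponential, and let the edges from each node have positive integer lengths $c_1,\dots,c_b$ with greatest common divisor one. Then $\alpha(\theta)=\sum_ie^{\theta c_i}-1$ on $\Theta=\mathbb R$, and there are two critical parameters. Theorem 6.4 describes the profile between its two ends, and Corollary 6.7 gives the limit laws of the height and the saturation level.

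The weights $+1$ and $-1$ on a binary search tree give $\alpha(\theta)=2\cosh\theta-1$ and $\theta_+\approx0.907$. So the largest excess of left over right steps on a path is

$$2\sinh(\theta_+)\log n-\frac3{2\theta_+}\log\log n+O_{\mathbb P}(1),$$

and its law is given by Corollary 6.7.

**Example 7.3 (Search trees).** Consider $b$-ary search trees whose pivots are chosen from samples of size $b(k+1)-1$. In continuous time, a node is born with $k$ keys and gains keys at a rate equal to its number of gaps. When it holds $b(k+1)-1$ keys it splits into $b$ children; compare Holmgren and Janson (2017). Thus

$$be^\theta\prod_{i=k+1}^{b(k+1)-1}\frac i{i+\alpha(\theta)}=1,\qquad\alpha(0)=1 .$$

The characteristic counting keys is admissible when $\alpha(\theta)>0$, that is, for $\theta>-\log b$. Combine Corollary 6.7 with the asymptotics of the mean in Drmota, Janson and Neininger (2008). Their normalized profile then converges almost surely, uniformly on compact subsets of the whole range $\alpha'(-\log b)<l/\log n<\alpha'(\theta_+)$. This is the range in which they conjectured convergence in distribution.

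**Example 7.4 (Sublinear preferential attachment).** A new node attaches to a node with $k$ children with probability proportional to $f(k)>0$, where $f(k)=o(k)$. In continuous time, a node with $k$ children gives birth at rate $f(k)$. All weights equal one, and

$$\sum_{n\ge1}\prod_{k<n}\frac{f(k)}{f(k)+\alpha(\theta)}=e^{-\theta}.$$

For each $\alpha>0$ the terms decay faster than any power of $n$. Hence $\alpha(\theta)>0$ exists for all real $\theta$. Moreover $\mathbb E(\sum_ie^{-\alpha E_i})^2\le2\sum_ii\,\mathbb Ee^{-\alpha E_i}<\infty$, which gives (A2).

Since $\alpha(\theta)\ge f(0)(e^\theta-1)$, the function $\alpha(\theta)/\theta$ attains its minimum on $(0,\infty)$, and the minimizer is a critical parameter. With $\phi(a,j)=\mathbf 1\{a\ge0,\ j=0\}$, our results describe the profile from level $\eta\log n$, for any $\eta>0$, up to the height.

**Example 7.5 (Lattice branching random walks).** Take $\mathbb T=\mathbb Z$, $E_i=1$ and $\phi=\mathbf 1_{\{0\}}$. Suppose that the displacements have span one and that (A2) holds with a critical parameter. Then Theorem 6.4 is a counterpart of the theorem of Flath (2025) that holds simultaneously at all sites. Theorem 6.5 and Corollary 6.6 are lattice forms of the results of Aïdékon (2013) and Madaule (2017).

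Two cases are not treated here: the boundary of the range for $d\ge2$, and split trees, such as quadtrees, for which we have no embedding in the model of Section 2.
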